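\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\vsw}{V_{\mathsf{sw}}}
\newcommand{\vst}{V_{\mathsf{st}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}

\title{The Price of Anarchy of Competitive Exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the welfare lost when nomadic agents search at random for time-varying, location-specific resources and share what they find, in the model of Yang, Iyer and Frazier. Suppose that crowding lowers each agent's payoff but does not lower the total payoff at a location. We prove that in the finite game every agent can secure $1/64$ of the per-capita welfare of a fully informed central planner, even if all other agents observe everything and collude against her. The constant is the same for every system size, lifetime and resource process. It follows that every equilibrium, however it depends on history and whatever information is shared, is within a universal factor of the optimum. For mean field equilibria we determine the worst-case factor exactly: it is $2$. We also show that mean field equilibria are approximate equilibria of the finite game, with an error that does not grow with time. If crowding can lower the total payoff, no constant guarantee is possible.
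\end{abstract}

\section{Introduction}

We consider agents who roam among many locations. Each location holds a resource whose level changes at random, and the agents present share it. Drivers looking for riders, boats looking for fish and researchers looking for topics all face the same recurring choice: stay, or try somewhere else. A platform or regulator overseeing such a system wants to know how much is lost by leaving this choice to the agents.

\citet{YIF} introduced a dynamic game for this setting. Its perfect Bayesian equilibria involve beliefs about every location after every history, so they passed to a mean field limit. They proved that a mean field equilibrium (MFE) exists, identified its threshold structure, and computed its welfare in examples. They asked whether an MFE is an approximate equilibrium of the finite game, and what subsidies or shared information would do to welfare. To our knowledge, no bound was known on the distance between equilibrium and optimal welfare, either in the finite game or in the limit.

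The difficulty is that agents react to one another. The usual efficiency argument lets one agent deviate while holding the others' actions fixed. Here, an agent who lingers at a good location is seen by everyone who passes through it, and they may answer by lingering too. In repeated games, reactions of this kind can sustain outcomes far worse than any equilibrium of the stage game \citep{FM}.

In this paper, we show that random search limits the harm such reactions can do. We assume that an additional agent never raises the individual payoff at a location and never lowers the total payoff there. We construct a strategy that earns at least $1/64$ of the optimal per-capita welfare against \emph{any} behavior of the other agents. The strategy never looks at the crowd. It sets one time limit for each resource level, and abandons a location when the time spent there reaches the current limit. Since every agent can fall back on it, every equilibrium of the finite game has at least $1/64$ of the optimal welfare. No limit is taken in this result.

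We then turn to the mean field model, where we obtain the sharp answer. Every MFE attains half of the optimal welfare in a large system, and this is tight already for two resource levels and equal sharing. For decreasing sharing functions we also answer the approximation question of \citet{YIF}: with $K$ locations, an MFE is an $O(K^{-1/2})$-equilibrium after an exponentially decaying transient. For the payoffs $zn^{-\alpha}$ in their numerical study, our bounds hold when $\alpha\le 1$, and we show that the loss is unbounded when $\alpha>1$. Finally, we show that a simple payment rule raises the guarantee for equal sharing from $1/2$ to $1-1/e$.

\subsection{Related Work}

Our work belongs to the literature on the price of anarchy \citep{KP}. In static resource sharing games, the factor $2$ goes back to \citet{Vetta}; see also \citet{Gairing}, \citet{KO} and the smoothness framework of \citet{Rough}. The pointwise inequalities used for Theorem~\ref{thm:two} and Corollary~\ref{cor:pay} come from this literature, and the payment rule is Gairing's. \citet{CZD} extend smoothness to Markov games through a condition on value functions. \citet{Zhang} need smoothness only of the stage game, and obtain the constants $1/2$ and $1-1/e$ for dynamic covering games. However, they restrict both the agents and the planner to policies that ignore the states of other agents. We impose no such restriction.

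Efficiency has also been studied in nonatomic models. \citet{CGT} treat linear-quadratic mean field games, and \citet{CD} prove a tight factor $2$ for closed nonatomic resource allocation games. In these models one agent has no effect on any other. In ours, each location holds finitely many agents even in the limit, so a deviation changes the behavior of the deviator's neighbors.

The idea of bounding all equilibria through an individual guarantee against colluding opponents appears in work on repeated allocation without money \citep{GBI,BFT,Lin}. There a mechanism protects each agent by giving her a budget. Here there is no mechanism, and the protection comes from the time it takes others to find her.

Our construction draws on two classical ideas. One is the potential function of \citet{BMW}. The other is the observation of \citet{Hassin} that under last-come-first-served priority, individual stopping decisions solve the planner's problem. Rules based on residence time are familiar from foraging theory \citep{Charnov}. The approximation theorem combines the coupling method of \citet{Sznitman} with the monotone coupling of zero range processes \citep{Andjel}.

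\section{Model}\label{sec:model}

We use the model of \citet{YIF}, with time scaled so that each agent's epochs occur at rate $1$.

\subsection{The Finite System}

There are $K\ge2$ locations and $N\ge1$ agents, and $\beta=N/K$ is the agent density. The resource levels $Z^k$ at the locations $k=1,\dots,K$ are independent copies of a stationary irreducible Markov chain $Z=(Z_t)_{t\in\mathbb R}$ on a finite set $\cZ$, with rates $\mu_{zy}$. At time $0$ the agents are placed independently and uniformly. Let $N^k_t$ be the number of agents at location $k$.

At each ring of her Poisson clock, an agent at $k$ receives $F(Z^k_t,N^k_t)$. The \emph{resource-sharing function} $F\ge0$ is not identically zero, and $F(z,n)\to0$ as $n\to\infty$. We write $\|\cdot\|$ for the supremum norm. With probability $\delta=1-\gamma\in(0,1)$ the agent then exits, and a replacement is born at a uniformly random location. Otherwise she either stays or switches to a uniformly random other location. She maximizes her expected lifetime payoff, which equals the expected time integral of $F$ over her life.

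We call an agent together with her successive replacements a \emph{slot}. Each slot thus has an exit clock of rate $\delta$ and a decision clock of rate $\gamma$. Clocks, destinations and resource processes are independent. Each agent observes at least the resource level and the number of agents at her own location, and can randomize. She may observe anything else about the past.

A \emph{policy} is any rule, possibly randomized, that makes all stay-or-switch decisions from the past of the entire system. Every strategy profile is a policy. Let $W(z,n)=nF(z,n)$, with $W(z,0)=0$. The welfare per agent up to time $t$ is
\[
\mathsf{Wel}_t=\frac1{Nt}\,\E\int_0^t\sum_k W(Z^k_s,N^k_s)\,ds .
\]
Our benchmark $\OPT$ is the supremum of $\limsup_t\mathsf{Wel}_t$ over all policies. Since the mean lifetime is $1/\delta$, an equal share of the optimum is worth $\OPT/\delta$ to an agent.

\begin{definition}
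The function $F$ is \emph{decreasing} if $F(z,n)$ is non-increasing in $n$ for every $z$. It is \emph{non-destructive} if, in addition, $W(z,n)$ is non-decreasing in $n$.
\end{definition}

To compute the payoff of a given agent, we condition on her birth time $b$ and switch off her exit clock after $b$. We call this the \emph{tagged system}. Her expected payoff is $\E\int_b^\infty e^{-\delta(t-b)}F\,dt$ in the tagged system, with $F$ evaluated at her location.

\subsection{Mean Field Equilibrium}

A Markovian strategy $\xi(z,n)$ gives the probability of staying at a location in state $(z,n)$. Put $d=1-\gamma\xi$. If agents arrive at rate $\kappa>0$ and follow $\xi$, a single location has generator
\begin{align*}
\cG h(z,n)={}&\sum_{y\ne z}\mu_{zy}\big(h(y,n)-h(z,n)\big)+\kappa\big(h(z,n+1)-h(z,n)\big)\\
&+n\,d(z,n)\big(h(z,n-1)-h(z,n)\big).
\end{align*}
Let $\pi$ be its invariant law, and write $(Z,M)$ for a state drawn from $\pi$. The count $M$ is dominated by a Poisson variable of mean $\kappa/\delta$.

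An agent waiting for her next epoch sees the generator $\cL$, defined for $n\ge1$ by replacing $n\,d(z,n)$ with $(n-1)\,d(z,n)$. If switching is worth $\vsw$, her value from staying is the bounded solution of
\begin{equation}\label{eq:bellman}
\vst-\cL\vst=F+\gamma\max\{\vst,\vsw\}.
\end{equation}
Equivalently, $\vst$ is the expectation of the right-hand side at her next epoch.

\begin{definition}
A triple $(\xi,\kappa,\vsw)$ is an \emph{MFE} if $\xi=1$ wherever $\vst>\vsw$, $\xi=0$ wherever $\vst<\vsw$, and
\[
\E_\pi\vst(Z,M+1)=\vsw,\qquad \E_\pi M=\beta .
\]
Its welfare per agent is $W_A=\E_\pi W/\beta$.
\end{definition}

An MFE always exists \citep[Theorem 3.1]{YIF}. Our results hold for every MFE.

\section{A Welfare Guarantee in the Finite Game}\label{sec:main}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $F$ be non-destructive. For every $K$, $N$, $\gamma$ and resource process, there is a strategy that gives any agent who follows it an expected payoff of at least
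\[
\frac1{64}\cdot\frac{\OPT}{\delta},
\]
whatever her birth time and whatever policy the other agents follow. The strategy uses only the resource level at her own location, the passage of time, and coin tosses.
\end{theorem}

The idea is to compare the planner and the opponents with one auxiliary object. Both can build a crowd at a location only gradually, and both have only $\beta$ agents per location. We maximize a concave potential under these two constraints. Its first-order condition then bounds both what the planner can earn and what the opponents can take away. We list the steps here and give their proofs in Appendices~\ref{ap:profiles}--\ref{ap:payoff}. Throughout,
\[
\nu=\frac{N}{K-1},\qquad H=\min\{K-1,\,1/\delta\}.
\]

\begin{enumerate}
\item We replace $F$ by $f(z,x)=\sup_{n\ge1}W(z,n)/(n+x)$, for real $x\ge0$. This function is convex and non-increasing in $x$. Lemma~\ref{lem:proxy} shows that for integers $n\ge0$,
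\begin{align}
W(z,n)&\le(n+x)f(z,x)&&(x\ge0),\label{eq:up}\\
F(z,n+1)\ge f(z,n)&\ge f(z,x)\Big(1-\frac n{4x}\Big)&&(x>0).\label{eq:down}
\end{align}

\item We summarize an arbitrary policy by a function of a single resource path. For a measurable function $G$ of the path $Z$, write $G_t=G(Z_{t+\cdot})$ and $G^k_t=G(Z^k_{t+\cdot})$. A \emph{profile of slope $\rho$} is a bounded measurable function $y\ge0$ of $(Z_s)_{s\le0}$ such that $y_t\le y_s+\rho(t-s)$ for all $s\le t$, on every path.

Let $n^k_t$ denote either $N^k_t$ or, in a tagged system, the number of agents at $k$ from the other slots. Let $\cR$ be the $\sigma$-field generated by all resource paths. Lemma~\ref{lem:crowd} shows that $\E[n^k_t\mid\cR]\le\nu H$. It also gives, for each policy and each $b\ge0$, a profile $j$ of slope $2\nu$ with $j\le\nu H$ and $\E j\le\nu$, such that
\begin{equation}\label{eq:density}
\frac1K\sum_k\E\int_b^\infty\delta e^{-\delta(t-b)}\,n^k_t\,G^k_t\,dt=\E[jG]\qquad\text{for all }G\ge0.
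\end{equation}

\item We choose the time limits. Let $\cA$ be the set of profiles $y$ of slope $1$ with $y\le H/8$ and $\E y\le1/8$. Lemma~\ref{lem:limits} gives $\theta\in[0,H/8]^{\cZ}$ such that, with
\[
T=\inf_{s\le0}\big(\theta(Z_s)-s\big),\qquad \phi=f(Z_0,16\nu T),\qquad w=\E[\phi T],
\]
we have $T\in\cA$ and
\begin{equation}\label{eq:vi}
\E[\phi y]\le w\qquad\text{for all }y\in\cA.
\end{equation}
The vector $\theta$ depends only on the parameters of the model.

\item We define the \emph{time-limit strategy}. The agent is either \emph{free} or on a \emph{visit}, and she is born free. When her decision clock rings and she is free, she stays with probability $1/K$ and switches otherwise. She is then at a uniformly random location $k$, where she begins a visit. A visit begun at time $s$ ends at the first time $t\ge s$ with $t-s\ge\theta(Z^k_t)$. She never switches during a visit, and she is free once it ends. Lemma~\ref{lem:payoff} shows that against any opponents her expected payoff $\Pi$ satisfies
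\begin{equation}\label{eq:payoff}
\delta\,\Pi\ge\tfrac{15}{32}\,\gamma\,e^{-1/8}\,w .
\end{equation}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that $H\ge24$. Fix any policy and any $b$, and let $j$ be the profile for $n^k_t=N^k_t$. Then $j/(8\nu)\in\cA$. Apply \eqref{eq:up} with $x=16\nu T^k_t$, followed by \eqref{eq:density} and \eqref{eq:vi}:
\[
\frac1K\sum_k\E\int_b^\infty\delta e^{-\delta(t-b)}W(Z^k_t,N^k_t)\,dt\le\E[j\phi]+16\nu w\le24\nu w .
\]
Averaging over $b$ in a long interval gives $\beta\,\OPT\le24\nu w$. Since $\gamma\ge23/24$, $K\ge25$ and $e^{-1/8}\ge7/8$, the bound \eqref{eq:payoff} yields
\[
\delta\,\Pi\ge\frac5{256}\,\gamma\,\frac{K-1}K\,e^{-1/8}\,\OPT
\ge\frac5{256}\cdot\frac{23}{25}\cdot\frac78\,\OPT\ge\frac{\OPT}{64}.
\]

Now suppose that $H<24$, and let the agent never move. Given $\cR$ and her birth location, the expected number of other agents there is at most $\nu H$ at all times. By \eqref{eq:down} and Jensen's inequality, $\delta\Pi\ge\E f(Z_0,\nu H)$. On the other hand, \eqref{eq:up} with $x=\nu H$ gives $\beta\,\OPT\le2\nu H\,\E f(Z_0,\nu H)$. As $\nu H/\beta=H+H/(K-1)\le25$, we get $\delta\Pi\ge\OPT/50$.
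\end{proof}

\begin{corollary}\label{cor:poa}
Let $F$ be non-destructive. Under any information structure allowed in Section~\ref{sec:model}, every Nash equilibrium of the finite game satisfies $\liminf_t\mathsf{Wel}_t\ge\OPT/64$. The same holds for every perfect Bayesian equilibrium and every coarse correlated equilibrium.
\end{corollary}

\begin{proof}
Each agent can deviate to the strategy of Theorem~\ref{thm:main}, so she earns at least $\OPT/(64\delta)$. The first $\lfloor\delta t\rfloor$ agents of a slot have a total lifetime with mean at most $t$ and standard deviation $O(\sqrt t)$. Their expected earnings before time $t$ are therefore at least $t\,\OPT/64-O(\sqrt t)$.
\end{proof}

The locations need not be identical. If they have independent stationary chains with different dynamics and sharing functions, give these chains disjoint state spaces and let $Z$ be the process at a uniformly chosen location. Then $\frac1K\sum_k\E G^k_t=\E G$, and the proof applies as written, since it never uses irreducibility.

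Random destinations, in contrast, are essential. Take $K=N$ and $F=1/n$, so that $\OPT\ge1-1/e$. Suppose that the opponents could move directly to the agent's location. During a gap of length $u$ between her epochs, each other slot would independently join her with probability at least $\gamma(1-e^{-u})$. Her expected payoff per epoch would then be at most $\int_0^1\min\{1,1/(\gamma Nx)\}\,dx$, which tends to $0$ as $N$ grows.

\section{Efficiency of Mean Field Equilibria}\label{sec:mfe}

In an MFE with decreasing $F$, an agent's presence can only encourage others to leave. This leads to the exact worst-case constant. Limits in $K$ below are taken at a fixed rational density $\beta$.

\begin{theorem}\label{thm:two}
\begin{enumerate}
\item[(a)] If $F$ is non-destructive, then for every MFE and every finite system of the same density,
\[
\OPT\le2W_A+\frac{3\|F\|}{\delta\sqrt K}.
\]
\item[(b)] For every $\epsilon>0$ there is an instance with two resource levels and $F(z,n)=z/n$ in which every MFE satisfies $\liminf_K\OPT\ge(2-\epsilon)W_A$.
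\item[(c)] For every $\alpha>1$ and $L<\infty$ there is an instance with $F(z,n)=n^{-\alpha}$ in which every MFE satisfies $\liminf_K\OPT\ge L\,W_A$.
\end{enumerate}
\end{theorem}

To prove (a), we run the equilibrium alongside an arbitrary policy. Attach to each location a \emph{shadow count} $M^k_t$, driven by $Z^k$ and by independent randomness, so that the pairs $(Z^k,M^k)$ are independent stationary chains with generator $\cG$. The next lemma says that the planner's agents, if paid as guests of the shadow system, would do no better than its equilibrium agents.

\begin{lemma}\label{lem:guest}
If $F$ is decreasing, then for every MFE and every policy,
\[
\limsup_{t\to\infty}\frac1{Nt}\,\E\int_0^t\sum_kN^k_s\,F(Z^k_s,M^k_s+1)\,ds\le W_A+\frac{3\|F\|}{\delta\sqrt K}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
We have $W(z,n)\le W(z,m)+nF(z,m+1)$: the first term on the right suffices if $n\le m$, and the second suffices if $n>m$. Take $n=N^k_s$ and $m=M^k_s$, average over locations and time, and apply Lemma~\ref{lem:guest}.
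\end{proof}

The lemma is proved in Appendix~\ref{ap:mfe}, and parts (b) and (c) in Appendix~\ref{ap:examples}. The next result, proved in Appendix~\ref{ap:approx}, shows that an MFE describes nearly optimal behavior in the finite game.

\begin{theorem}\label{thm:approx}
Let $F$ be decreasing and let $(\xi,\kappa,\vsw)$ be an MFE. Then $\vsw=W_A/\delta$. Consider a finite system of the same density, and an agent born at time $b$ whose opponents all follow $\xi$. She earns at least $\vsw-\varepsilon$ by following $\xi$, and at most $\vsw+\varepsilon$ by any strategy, even a fully informed one. Here
\[
\varepsilon=C\big(K^{-1/2}+e^{-\delta b}\big),
\]
and $C$ does not depend on $K$ or $b$.
\end{theorem}

Together with Theorem~\ref{thm:two}, this marks the limits of Theorem~\ref{thm:main}. By (b), its constant cannot exceed $1/2$. By (c), no positive constant works for all decreasing $F$.

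\section{Application: Platform Interventions}

For non-destructive $F$, our results bound the effect of interventions on the value that the agents produce. Subsidies, signals and direct instructions about when to switch all induce policies. By Theorem~\ref{thm:two}, none of them can do more than double the welfare of an MFE in a large system. By Corollary~\ref{cor:poa}, no disclosure of information can cost more than a constant factor, even if agents use it to monitor and punish one another.

Part of the loss can be recovered without knowing the resource dynamics. Suppose that an occupied location produces revenue at rate $v(z)$, so that $F(z,n)=v(z)/n$. Let the platform instead pay each agent $v(z)g(n)$ per epoch, where
\[
g(n)=\frac1{e-1}\sum_{i\ge0}\frac1{n(n+1)\cdots(n+i)}
\]
is the rule of \citet{Gairing}. It decreases to $0$, and satisfies $g(1)=1$ and $ng(n)=\frac1{e-1}+g(n+1)$. In particular $ng(n)\le1$, so payments never exceed revenue.

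\begin{corollary}\label{cor:pay}
Every MFE under these payments produces revenue per agent $R_A=\E_\pi[v(Z)\ind\{M\ge1\}]/\beta$ with
\[
\OPT\le\frac e{e-1}R_A+\frac{3\|v\|}{\delta\sqrt K},
\]
where $\OPT$ is the optimal revenue per agent.
\end{corollary}

\begin{proof}
For integers $m,n\ge0$, with $mg(m)=0$ at $m=0$,
\[
\ind\{n\ge1\}\le\tfrac e{e-1}\ind\{m\ge1\}+ng(m+1)-mg(m).
\]
Indeed, the right side equals $n$ if $m=0$, and $1+(n-1)g(m+1)$ otherwise. Take $n=N^k_s$ and $m=M^k_s$, multiply by $v(Z^k_s)$, and average. By Lemma~\ref{lem:guest} for the sharing function $v(z)g(n)$, the last two terms together contribute at most $3\|v\|/(\delta\sqrt K)$.
\end{proof}

\section{Conclusion}

When crowding does not destroy value, selfish random exploration is within a constant factor of optimal, whatever equilibrium the agents play. For mean field equilibria the worst-case factor is exactly $2$.

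We have not determined the best constant in Theorem~\ref{thm:main}. It lies between $1/64$ and $1/2$, and we chose our parameters to keep the proof short. We also do not know whether exact equilibria with only local information obey the factor $2$ in large systems. Our approximation theorem is limited to decreasing sharing functions. Finally, our proofs use independence across locations, and it would be useful to allow shocks that affect many locations at once.

\appendix

\section{Payoff bounds and crowd profiles}\label{ap:profiles}

\begin{lemma}\label{lem:proxy}
If $F$ is non-destructive, then $f(z,\cdot)$ is bounded, Lipschitz, convex and non-increasing, and \eqref{eq:up} and \eqref{eq:down} hold.
\end{lemma}

\begin{proof}
Each function $x\mapsto W(z,n)/(n+x)$ is convex, non-increasing, bounded by $\|F\|$ and $\|F\|$-Lipschitz. Its product with $x$ is non-decreasing. All these properties pass to the supremum, and \eqref{eq:up} holds by definition. For $m\ge1$,
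\[
F(z,n+1)\ge F(z,n+m)=\frac{W(z,n+m)}{n+m}\ge\frac{W(z,m)}{m+n},
\]
so $F(z,n+1)\ge f(z,n)$. Since $f$ is non-increasing and $xf$ is non-decreasing, $f(z,n)\ge f(z,x)\min\{1,x/n\}$. Finally, $\min\{1,1/a\}\ge1-a/4$ for $a\ge0$.
\end{proof}

\begin{lemma}\label{lem:crowd}
Fix a policy, and let $\mathcal F_s$ be the history of the system. For $t,u\ge0$ and every finite stopping time $s$,
\begin{equation}\label{eq:growth}
\E[n^k_t\mid\cR]\le\nu H,\qquad \E[n^k_{s+u}\mid\cR,\mathcal F_s]\le n^k_s+\nu u .
\end{equation}
In a tagged system, the first bound also holds given the agent's birth location. For each $b$ there is a profile $j$ of slope $2\nu$, with $j\le\nu H$ and $\E j\le\nu$, that satisfies \eqref{eq:density}.
\end{lemma}

\begin{proof}
The conditioning does not affect the clocks or destination draws of the slots being counted. Each slot lands at $k$ with intensity at most $\gamma/(K-1)+\delta/K\le1/(K-1)$, where a birth counts as a landing. This proves the second bound. Each agent at $k$ exits at rate $\delta$, so $m(t)=\E[n^k_t\mid\cR]$ satisfies $m'\le\nu-\delta m$ and $m(0)\le\beta\le\nu$. Hence $m\le\min\{N,\nu/\delta\}=\nu H$.

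The left side of \eqref{eq:density} therefore defines a measure on paths that is at most $\nu H$ times the law of $Z$. Its mass is at most $\beta$. Let $j\in[0,\nu H]$ be its density. Given $Z^k_t$, the future of $Z^k$ is independent of $\mathcal F_t$. So the left side is unchanged if $G$ is replaced by $\E[G\mid Z_s,\,s\le0]$, and we may take $j$ to depend only on the past.

For $r>0$ and bounded $G\ge0$, stationarity gives
\[
\E[j_rG]=\E[jG_{-r}]=\frac1K\sum_k\E\int_b^\infty\delta e^{-\delta(t-b)}n^k_t\,G^k_{t-r}\,dt .
\]
By \eqref{eq:growth}, the range $t\le b+r$ contributes at most $\delta r\,\nu H\,\E G\le\nu r\,\E G$. The remaining range, after a shift of $t$ by $r$, contributes at most $\E[jG]+\nu r\,\E G$. Thus $j_r\le j+2\nu r$ almost surely, for each $r$.

To make this hold on every path, put $\tilde j=\operatorname*{ess\,inf}_{u>0}(j_{-u}+2\nu u)$, with respect to Lebesgue measure. This is a profile of slope $2\nu$ bounded by $\nu H$. Fubini's theorem gives $\tilde j\ge j$ almost surely. Bounding the infimum by the average over $u\in(0,\epsilon)$ gives $\E\tilde j\le\E j+\nu\epsilon$ for every $\epsilon>0$. So $\tilde j=j$ almost surely, and we replace $j$ by $\tilde j$.
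\end{proof}

\section{Existence of the time limits}\label{ap:limits}

For $\theta\in[0,H/8]^{\cZ}$, let
\[
T^\theta=\inf_{s\le0}\big(\theta(Z_s)-s\big),\qquad \tau^\theta=\inf\{u\ge0:u\ge\theta(Z_u)\}.
\]
Then $T^\theta$ is a profile of slope $1$ bounded by $H/8$, and it is $1$-Lipschitz in $\theta$. Almost surely, for all $u\ge0$,
\begin{equation}\label{eq:window}
u<\tau^\theta\iff u<T^\theta_u .
\end{equation}
To see this, note that $T^\theta_u-u=\inf_{s\le u}(\theta(Z_s)-s)$. If $u\ge\tau^\theta$, the term $s=\tau^\theta$ is non-positive by right-continuity. If $u<\tau^\theta$, every term is positive. The infimum is then positive unless $Z$ jumps at one of the finitely many times $\theta(z)$, which has probability zero.

\begin{lemma}\label{lem:limits}
There is a $\theta$ such that $T=T^\theta$ belongs to $\cA$ and satisfies \eqref{eq:vi}.
\end{lemma}

\begin{proof}
Let $\cB$ be the convex set of profiles of slope $1$ bounded by $H/8$. Fix $\eta>0$ and put $\psi(z,u)=f(z,16\nu u)-\eta u$. For a price $q\ge0$, consider the strictly concave functional
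\[
\Phi_q(y)=\E\int_0^y\big(\psi(Z_0,u)-q\big)\,du,\qquad y\in\cB .
\]
We first show that it has a maximizer of the form $T^\theta$.

For $y\in\cB$, the map $u\mapsto u-y_u$ is non-decreasing. Hence $\tau=\inf\{u\ge0:u\ge y_u\}$ is a stopping time of the right-continuous filtration of $Z$, bounded by $H/8$. Moreover $\ind\{u<y_u\}=\ind\{u<\tau\}$ for $u\ne\tau$. By stationarity,
\begin{equation}\label{eq:stop}
\Phi_q(y)=\int_0^\infty\E\big[(\psi(Z_u,u)-q)\ind\{u<y_u\}\big]du=\E\int_0^\tau\big(\psi(Z_u,u)-q\big)\,du .
\end{equation}
Define the value function
\[
S(z,a)=\sup_{\tau\le H/8-a}\E\Big[\int_0^\tau\big(\psi(Z_u,a+u)-q\big)du\,\Big|\,Z_0=z\Big].
\]
It is non-negative, continuous and non-increasing in $a$, and vanishes at $a=H/8$. Let $\theta_q(z)$ be its first zero. By the Markov property, \eqref{eq:stop} is at most $\E S(Z_0,0)$.

We use the following standard fact \citep[Section 2.2]{PS}. For a finite Markov chain with a finite horizon, a continuous running reward and no terminal reward, it is optimal to stop when the value function first vanishes. That time is $\tau^{\theta_q}$. By \eqref{eq:window}, the profile $T^{\theta_q}$ attains the bound $\E S(Z_0,0)$, so it maximizes $\Phi_q$.

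By strict concavity the maximizer is almost surely unique. If $q_i\to q$, every limit point $\theta$ of $\theta_{q_i}$ gives a maximizer $T^\theta$ of $\Phi_q$. Hence $q\mapsto\E T^{\theta_q}$ is continuous. It vanishes for $q>\|F\|$. So we can choose $q$ such that $T=T^{\theta_q}$ has $\E T\le1/8$, with equality if $q>0$. For $y\in\cA$, differentiating $\Phi_q$ at $T$ in the direction $y-T$ gives
\[
\E\big[\psi(Z_0,T)(y-T)\big]\le q(\E y-\E T)\le0 .
\]
Let $\eta\to0$ along a sequence on which the vectors $\theta$ converge. The profiles $T$ converge uniformly, and the limit has the required properties.
\end{proof}

\section{Payoff of the time-limit strategy}\label{ap:payoff}

The crowd that an agent faces depends on the crowd she found on arrival. The first lemma controls the effect of this delay.

\begin{lemma}\label{lem:delay}
Let $j$ be as in Lemma~\ref{lem:crowd}, and put $J=j_{-T}+2\nu T$. Then $j_{-u}+\nu u\le J$ for $0\le u\le T$, and $\E[\phi J]\le18\nu w$.
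\end{lemma}

\begin{proof}
The map $u\mapsto j_{-u}+2\nu u$ is non-decreasing, which gives the first claim. Write $J_t=2\nu t-a(t-T_t)$, where $a(s)=2\nu s-j_s$. Both $a$ and $t\mapsto t-T_t$ are non-decreasing, so $J$ is a profile of slope $2\nu$. Also $J\le\frac54\nu H$.

If $T\le x/(6\nu)$, then $J\le j_{-x/(6\nu)}+x/3$. By stationarity,
\[
\Prob(J>x)\le\Prob(6\nu T>x)+\Prob(\tfrac32j>x).
\]
Integrating over $x$ gives $\E J\le\frac34\nu+\frac32\nu=\frac94\nu$. Thus $J/(18\nu)\in\cA$, and \eqref{eq:vi} applies.
\end{proof}

\begin{lemma}\label{lem:payoff}
The time-limit strategy satisfies \eqref{eq:payoff} against any policy of the other agents.
\end{lemma}

\begin{proof}
We work in the tagged system. Given $\cR$, visits to each location begin with intensity $\gamma/K$ while the agent is free. In particular, she almost surely begins no visit at a time where the shifted form of \eqref{eq:window} fails. So a visit to $k$ begun at $s$ is in progress at $t\ge s$ exactly when $t-s<T^k_t$. It follows that
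\[
\Prob(\text{not free at }t\mid\cR)\le\frac1K\sum_lT^l_t .
\]
Since the locations are independent and $H\le K$, for every $k$ we get
\begin{equation}\label{eq:free}
\Prob(\text{free at }t\mid Z^k)\ge1-\frac H{8K}-\E T\ge\frac34 .
\end{equation}

We count only the payoffs earned during visits. A visit lasts at most $H/8\le1/(8\delta)$, so discounting within it costs at most a factor $e^{-1/8}$. At time $s+u$ of a visit to $k$ begun at $s$, inequality \eqref{eq:down} bounds her payoff rate from below by
\[
\phi^k_{s+u}\Big(1-\frac{n^k_{s+u}}{64\nu T^k_{s+u}}\Big).
\]
The processes $\phi^k$ and $T^k$ are $\cR$-measurable. By \eqref{eq:growth}, the expected undiscounted payoff of the visit, given $\cR$ and $\mathcal F_s$, is therefore at least $A^k_s-n^k_sB^k_s-D^k_s$, where
\begin{gather*}
A=\int_0^\infty\ind\{u<T_u\}\,\phi_u\,du,\\
B=\int_0^\infty\ind\{u<T_u\}\frac{\phi_u}{64\nu T_u}\,du,\qquad
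D=\int_0^\infty\ind\{u<T_u\}\frac{\nu u\,\phi_u}{64\nu T_u}\,du .
\end{gather*}
Almost surely no other agent moves at the instant a visit begins. Summing over visits by means of their intensity gives
\[
\delta\,\Pi\ge\frac{\gamma e^{-1/8}}K\sum_k\E\int_b^\infty\delta e^{-\delta(s-b)}\,\ind\{\text{free at }s\}\big(A^k_s-n^k_sB^k_s-D^k_s\big)\,ds .
\]
For the positive term we use \eqref{eq:free}. For the negative terms we drop the indicator and use \eqref{eq:density}. This gives
\[
\delta\,\Pi\ge\gamma e^{-1/8}\big(\tfrac34\E A-\E[jB+D]\big).
\]
By stationarity, $\E A=\E[\phi T]=w$. By stationarity and Lemma~\ref{lem:delay},
\[
\E[jB+D]=\E\int_0^T\frac{\phi\,(j_{-u}+\nu u)}{64\nu T}\,du\le\frac{\E[\phi J]}{64\nu}\le\frac9{32}w .
\]
In particular all the terms above are integrable. Since $\frac34-\frac9{32}=\frac{15}{32}$, the lemma follows.
\end{proof}

\section{Structure of a mean field equilibrium}\label{ap:mfe}

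Fix a decreasing $F$ and an MFE. Put
\[
U=\vst-\vsw,\qquad Y(z,m)=U(z,m+1),\qquad c=\delta\vsw .
\]
The equilibrium conditions give $\E_\pi Y=0$. With $U^-=\max\{-U,0\}$, equation \eqref{eq:bellman} becomes
\begin{equation}\label{eq:U}
\cL U=c-F+\delta U-\gamma U^-=c-F+d\,U .
\end{equation}

\begin{lemma}\label{lem:structure}
We have $c=W_A$ and $\|U\|\le\|F\|/\delta$. The function $U$ is strictly decreasing in $n$. Consequently, for each $z$, the strategy $\xi(z,\cdot)$ is either identically $1$, or non-increasing and eventually $0$.
\end{lemma}

\begin{proof}
A direct calculation and \eqref{eq:U} give
\[
\cG(nU)=n\cL U+\kappa Y-n\,d\,U=n(c-F)+\kappa Y.
\]
Taking expectations under $\pi$ gives $\beta c=\E_\pi W$. Hence $\vsw\le\|F\|/\delta$, and \eqref{eq:bellman} then gives $0\le\vst\le\|F\|/\delta$.

The function $\vst$ is non-increasing in $n$ \citep[Lemma 4.1]{YIF}. Indeed, two counts evolving under $\cL$ with the same resource path can be coupled to remain ordered, so value iteration preserves monotonicity. Let $h(z,n)=U(z,n)-U(z,n+1)\ge0$. If $h(z,n)=0$, subtracting \eqref{eq:U} at $n$ and $n+1$ gives
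\[
\big(F(z,n)-F(z,n+1)\big)+\sum_{y\ne z}\mu_{zy}h(y,n)+\kappa h(z,n+1)+(n-1)d(z,n)h(z,n-1)=0,
\]
where the last term is absent for $n=1$. All terms are non-negative, so all vanish. By irreducibility, $h$ vanishes everywhere and $F$ is constant in $n$. This contradicts $F\not\equiv0$ and $F(z,n)\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guest}]
By Lemma~\ref{lem:structure},
\[
\cL U(z,m+1)-\cG Y(z,m)=m\big(d(z,m+1)-d(z,m)\big)\big(U(z,m)-U(z,m+1)\big)\ge0,
\]
where the product is $0$ for $m=0$. Therefore
\begin{equation}\label{eq:super}
\cG Y(z,m)\le c-F(z,m+1)+\delta Y(z,m)-\gamma Y^-(z,m).
\end{equation}

Write $Y^k=Y(Z^k_t,M^k_t)$. Let $\bar Y$ be the average of these values over all locations, and $\bar Y^{(k)}$ the average over locations other than $k$. Then $|\bar Y^{(k)}-\bar Y|\le2\|U\|/K$. The $Y^k$ are independent with mean zero, so $\E|\bar Y|\le\|U\|/\sqrt K$.

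Follow one slot. Suppose it is at $k$ and would switch with probability $a\in[0,1]$ if its decision clock rang. The value of $Y$ at the slot's location has drift
\[
\cG Y(Z^k_t,M^k_t)+\delta(\bar Y-Y^k)+\gamma a(\bar Y^{(k)}-Y^k).
\]
Since $x^-+ax\ge0$ for all real $x$, \eqref{eq:super} bounds this by
\[
c-F(Z^k_t,M^k_t+1)+|\bar Y|+2\|U\|/K .
\]
The process is bounded, so its expected drift has long-run average zero. Averaging over the $N$ slots proves the lemma.
\end{proof}

\section{Approximation of the finite system}\label{ap:approx}

In this appendix, $n^k_t$ counts the agents at $k$ from all slots but one. Constants $C$ do not depend on $K$, on time, or on the behavior of the excluded slot.

\begin{lemma}\label{lem:chaos}
Let $\xi$ have the form described in Lemma~\ref{lem:structure}, and let $\kappa$ be such that $\E_\pi M=\beta$. Suppose that the counted slots follow $\xi$. The excluded slot may behave arbitrarily and may be tagged. Then for every $\varphi$ that is Lipschitz in $n$,
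\[
\E\Big|\frac1K\sum_k\varphi(Z^k_t,n^k_t)-\E_\pi\varphi\Big|+\frac1K\,\E\max_kn^k_t\le C_\varphi\big(K^{-1/2}+e^{-\delta t}\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma(z,n)=n(1-\xi(z,n))$ and $r=nd=\delta n+\gamma\sigma$. Both are non-decreasing and Lipschitz in $n$. Flow balance gives $\kappa=\E_\pi r=\delta\beta+\gamma\E_\pi\sigma$.

Put $\sigma^k=n^k(1-\xi(Z^k,N^k))$. This equals $\sigma(Z^k,n^k)$ except at the location of the excluded slot, where the difference is bounded. The count $n^k$ goes up and down with intensities
\[
\alpha^k=\sum_{l\ne k}\Big(\frac{\delta n^l}K+\frac{\gamma\sigma^l}{K-1}\Big),\qquad \rho^k=\delta\Big(1-\frac1K\Big)n^k+\gamma\sigma^k .
\]
With $\bar r=\frac1K\sum_lr(Z^l,n^l)$, it follows that
\begin{equation}\label{eq:rates}
|\alpha^k-\bar r|\le C\,\frac{1+n^k}K,\qquad\sum_k|\rho^k-r(Z^k,n^k)|\le C .
\end{equation}

We build comparison counts $M^k$, starting from independent states $(Z^k_0,M^k_0)\sim\pi$. The count $M^k$ copies each upward jump of $n^k$ with probability $\min\{1,\kappa/\alpha^k\}$, and makes further upward jumps at rate $(\kappa-\alpha^k)^+$. Downward jumps are treated in the same way, with $r(Z^k,M^k)$ and $\rho^k$ in place of $\kappa$ and $\alpha^k$. Each $X^k=(Z^k,M^k)$ is then a stationary chain with generator $\cG$ in the joint filtration.

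These chains are dependent, but at most two of them jump at once. Fix $t$, and consider the martingales $\E[\varphi(X^k_t)\mid X^k_s]$ for $s\le t$. Their initial values are independent. The quadratic variation of their sum is at most twice the sum of their quadratic variations. Hence
\begin{equation}\label{eq:var}
\operatorname{Var}\sum_k\varphi(X^k_t)\le2K\operatorname{Var}_\pi\varphi .
\end{equation}

Let $\Delta=\sum_k|n^k-M^k|$. Since $r$ is non-decreasing, the drift of $|n^k-M^k|$ is at most
\[
|\alpha^k-\kappa|+|\rho^k-r(Z^k,n^k)|-|r(Z^k,n^k)-r(X^k)| .
\]
Write $\Sigma=\sum_k|\sigma(Z^k,n^k)-\sigma(X^k)|$. Since $\sigma$ is non-decreasing, the last terms sum to $-\delta\Delta-\gamma\Sigma$. Since $\sum_kn^k=K\beta-1$,
\[
K|\bar r-\kappa|\le\delta+\gamma\Sigma+\Big|\sum_k\big(\sigma(X^k)-\E_\pi\sigma\big)\Big| .
\]
The terms in $\Sigma$ cancel. By \eqref{eq:rates} and \eqref{eq:var}, $\frac d{dt}\E\Delta\le-\delta\,\E\Delta+C\sqrt K$. As $\E\Delta_0\le2\beta K$, we obtain $\E\Delta_t\le C(\sqrt K+Ke^{-\delta t})$.

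The bound for $\varphi$ now follows from \eqref{eq:var}. The bound for the maximum follows from $\max_kn^k\le\Delta+(\sum_k(M^k)^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Lemma~\ref{lem:structure} gives $\vsw=W_A/\delta$. In the tagged system, let $k$ be the agent's current location, $U_t$ the value of $U$ there, and $a_t$ her probability of switching. The drift of $U_t$ is $\cL U-\gamma a_tU_t+\zeta_t$, where
\[
|\zeta_t|\le2\|U\|\Big(|\alpha^k-\kappa|+\frac{n^k}K\Big)+\Big|\frac1{K-1}\sum_{l\ne k}Y(Z^l,n^l)\Big| .
\]
By \eqref{eq:rates} and Lemma~\ref{lem:chaos}, applied to $r$ and to $Y$, we have $\E|\zeta_t|\le C(K^{-1/2}+e^{-\delta t})$. Her birth location is uniform, so likewise $|\E U_b|\le C(K^{-1/2}+e^{-\delta b})$. Dynkin's formula and \eqref{eq:U} show that her payoff equals
\[
\vsw+\E U_b+\E\int_b^\infty e^{-\delta(t-b)}\big(\zeta_t-\gamma(U_t^-+a_tU_t)\big)\,dt .
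\]
The quantity $U^-_t+a_tU_t$ is non-negative, and it vanishes if she follows $\xi$.
\end{proof}

\section{Inefficient equilibria}\label{ap:examples}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
Fix $v>1$ and a rational $\beta\in(0,1/2)$, and put $p=\beta/v$. Let $\cZ=\{1,v\}$, with $\mu_{1v}=\delta^2p$ and $\mu_{v1}=\delta^2(1-p)$. We let $\delta\to0$. For any strategy and arrival rate with $\E_\pi M=\beta$, we have $\kappa=\E_\pi[Md]\le\beta$, and flow balance gives
\begin{align}
\kappa\,\pi(z,n-1)&=n\,d(z,n)\,\pi(z,n)+O(\delta^2),\label{eq:cut}\\
\E_\pi[Md;\,Z=1]&=\kappa(1-p)+O(\delta^2).\label{eq:low}
\end{align}

\emph{Equilibria.} In any MFE, $c=W_A$ satisfies
\begin{equation}\label{eq:account}
\beta c\le pv+\E_\pi[M;Z=1]=2\beta-\E_\pi[M;Z=v].
\end{equation}
Take a sequence of equilibria along which $c\to c_0\le2$ and $\kappa\to\kappa_0$. Suppose $c_0>1$. By monotonicity of $U$, we have $\cL U(1,1)\le2\delta^2\|U\|\le2\delta v$. So \eqref{eq:U} forces $U(1,1)<0$ for small $\delta$, and then $d(1,\cdot)=1$. Equations \eqref{eq:low} and \eqref{eq:account} give $\kappa_0\ge\beta(c_0-1)>0$.

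The expected number of arrivals before an agent's next epoch is $\kappa\le1$. So \eqref{eq:bellman} and Jensen's inequality give $U(v,n)\ge v/(n+1)-c-o(1)$. If $n+1<v/c_0$, then eventually $d(v,n)=\delta$, and \eqref{eq:cut} gives $\pi(v,n-1)\to0$. Thus
\[
\E_\pi[M;Z=v]\ge p(v/c_0-2)-o(1).
\]
Now \eqref{eq:account} yields $c_0+1/c_0\le2+2/v$. In all cases, therefore, $c_0\le1+2/\sqrt v$.

\emph{The planner.} Let agents stay only when they are alone at level $v$. For any Markovian strategy there is a $\kappa$ with $\E_\pi M=\beta$ \citep[Appendix D]{YIF}. Here $\kappa=\E_\pi[Md]\ge\beta-p$ and $\pi(1,0)\ge1-p-\beta$. By \eqref{eq:cut}, $\pi(v,0)\to0$ and $\pi(1,1)\ge(\beta-p)(1-2\beta)-o(1)$. Hence
\[
\E_\pi W/\beta\ge1+(1-1/v)(1-2\beta)-o(1).
\]
For each $\delta$, Lemma~\ref{lem:chaos} gives $\liminf_K\OPT\ge\E_\pi W/\beta$. Choose $v$ large and $\beta$ small, and then $\delta$ small.
\end{proof}

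\begin{proof}[Proof of Theorem~\ref{thm:two}(c)]
Take a single resource level, a large integer $\beta$, and $\delta=1/\beta$. In any MFE, detailed balance gives $\E_\pi[Md]=\kappa$ and $\E_\pi[M^2d]=\kappa(\beta+1)$. Since $d$ is non-decreasing, $M$ and $d(M)$ are non-negatively correlated under the size-biased law of $M$. This gives $\E_\pi M^2\le\beta(\beta+1)$, that is, $\operatorname{Var}_\pi M\le\beta$. By Chebyshev's inequality,
\[
\beta W_A\le(\beta/2)^{1-\alpha}+4/\beta,
\]
which tends to $0$ as $\beta\to\infty$.

Let the planner keep agents at the first $\lfloor K/2\rfloor$ locations and always move them from the others. The slots then evolve independently. As $K\to\infty$, a slot leaves the second group at rate $1/2$ and enters it at rate $\delta/2$. The stationary count at a location in that group therefore tends to a Poisson variable with mean $2\beta\delta/(1+\delta)\in[1,2]$. This variable equals $1$ with probability at least $2e^{-2}$. Hence $\liminf_K\beta\,\OPT\ge e^{-2}$ for every such $\beta$.
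\end{proof}

\end{document}
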